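\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,algorithm,hyperref}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{fact}{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Proj}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Sim}{\mathrm{Sim}}
\newcommand{\est}{\mathrm{est}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fn}[1]{\|#1\|_{\mathsf F}}
\newcommand{\pn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Query and Time Efficient Structured Matrix Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

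\begin{document}
\maketitle

\begin{abstract}
We want a near-best approximation to an unknown matrix $A$ from a finite family $\F$, using few matrix-vector products (matvecs) with $A$ and $A^\T$. Amsel et al.\ obtained approximation factor $3+\epsilon$ from $\tilde O(\sqrt{\log|\F|}/\epsilon^2)$ adaptive matvecs. Their algorithm enumerates $\F$, and they asked whether this can be avoided for families with a compact description.

We show that it can be avoided whenever an explicit matrix can be projected onto $\F$ efficiently. We obtain factor $1+\epsilon$ from $O(\sqrt{\log|\F|}/\epsilon+\log\log\kappa)$ non-adaptive matvecs, $O(\log\kappa)$ projections, and polynomial additional time. Here $\kappa$ is the aspect ratio of $\F$. The first term is optimal. The second is necessary, up to a $\log\log|\F|$ factor, unless exponentially many projections are used. The method extends to infinite families, and learns linear families of dimension $q$ with $\tilde O(\sqrt{q/\epsilon})$ matvecs in polynomial time.

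The main tool is a simulation theorem. If $\fn{E}\le1$, then $O(m)$ matvecs with $E$ suffice to sample $E$ plus i.i.d.\ Gaussian noise of standard deviation $O(1/m)$, up to total variation error $e^{-m}$, in any dimension.
\end{abstract}

\section{Introduction}
Is it harder to approximate a matrix that we can only multiply by than one that we can read? Many matrices, such as Hessians and solution operators of differential equations, are available only through \emph{matvec queries}
\[
x\to Ax\qquad\text{or}\qquad x\to A^\T x .
\]
An algorithm that fits a structured model to such a matrix has two costs: the number of queries, and the time spent processing the answers. We show that, for general families of models, the first can be made nearly optimal while the second stays close to the cost of fitting an explicit matrix.

\subsection{Matrix Approximation}
We work in the agnostic setting of Amsel et al.~\cite{source}.

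\begin{problem}\label{prob}
Given a closed family $\F\subset\R^{n\times n}$, a factor $\gamma\ge1$, and matvec access to an arbitrary $A\in\R^{n\times n}$, find $\tilde B\in\F$ with
\[
\fn{A-\tilde B}\le\gamma\cdot\OPT,\qquad\text{where }\OPT=\min_{B\in\F}\fn{A-B}.
\]
\end{problem}

For finite $\F$, ordinary sketching needs $O(\log|\F|)$ queries when $\gamma$ is constant. The main theorem of \cite{source} achieves $\gamma=3+\epsilon$ with only $\tilde O(\sqrt{\log|\F|}/\epsilon^2)$ adaptive queries. An update to that paper links to a proof that bootstraps this result to $\gamma=1+\epsilon$.

\paragraph{Beyond Query Complexity.}
The algorithm of \cite{source} filters and samples an explicit list of candidates. Its running time is therefore exponential in $\log|\F|$, the number of bits that describe a member of the family. Finding faster algorithms for structured families is the last open problem of that paper.

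A natural way to express that a family is tractable is to assume a \emph{projection oracle}
\[
\Proj(X)\in\arg\min_{B\in\F}\fn{X-B},
\]
which solves Problem~\ref{prob} exactly for an explicit matrix $X$. Depending on the family, it may be a least squares solve, a thresholding step, or a minimum cost flow. Projected gradient descent can use such an oracle with $O(\log|\F|)$ queries, as in model-based compressed sensing \cite{bcdh,blumensath}. This loses the quadratic saving, so we ask:
\begin{center}
\textit{Does efficient projection suffice for efficient learning from about $\sqrt{\log|\F|}$ queries?}
\end{center}

\subsection{Our Contributions}
The answer is yes, for every finite family. The \emph{aspect ratio} of $\F$ is its diameter divided by the smallest distance between two members, both in Frobenius norm.

\smallskip\noindent\textbf{Upper Bound.} In Section~\ref{sec:finite} we prove:

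\begin{theorem}[Finite Family Approximation]\label{thm:main}
Let $\F\subset\R^{n\times n}$ be finite with aspect ratio at most $\kappa$, where $\kappa\ge3$, and let $\epsilon,\delta\in(0,1/2)$. There is an algorithm that is given $|\F|$ and $\kappa$, accesses $\F$ only through $O(\log\kappa)$ calls to $\Proj$, and issues
\[
O\left(\frac{\sqrt{\log(|\F|/\delta)}}{\epsilon}+\log\frac{\log\kappa}{\delta}\right)
\]
non-adaptive Gaussian matvec queries. It uses $\poly(n)\cdot\log\kappa$ additional time and, with probability at least $1-\delta$, returns $\tilde B\in\F$ with $\fn{A-\tilde B}\le(1+\epsilon)\OPT$.

If the output may have the form $\frac34B+\frac14B'$ with $B,B'\in\F$, then $1/\epsilon$ improves to $1/\sqrt\epsilon$.
\end{theorem}

For matrices with $b$-bit integer entries, $\log\log\kappa=O(\log(b+\log n))$. For families of $0/1$ matrices, $\kappa\le n$ and projection is linear optimization over $\F$. If one scan of the family is allowed, as in \cite{source}, then $\kappa$ disappears from the bound (Corollary~\ref{cor:explicit}).

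The proof reduces matvec learning to the removal of white noise, which is a task that projection performs well. The reduction is the following theorem, proved in Section~\ref{sec:sim}.

\begin{theorem}[Gaussian Simulation]\label{thm:sim}
Let $m\ge1$ be an integer, $K\ge100$, and $R\ge0$. For every $E\in\R^{n\times n}$ with $\fn E\le R$, Algorithm~\ref{alg:sim} uses $13m$ non-adaptive Gaussian matvecs with $E$ and $E^\T$ and polynomial time. Its output is within total variation distance $K^{-m}$ of
\[
E+\frac{K^8R}{m}\,Z,
\]
where $Z\in\R^{n\times n}$ has i.i.d.\ $\mathcal N(0,1)$ entries.
\end{theorem}

For constant $K$, the noise variance is $O(R^2/m^2)$. This quadratic decay explains the square root in Theorem~\ref{thm:main}. Equally important, the limiting law depends on $E$ only through its mean. We exploit this to reuse the same queries over many iterations.

\smallskip\noindent\textbf{Lower Bounds.}
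Both dependences on $\epsilon$ in Theorem~\ref{thm:main} are optimal, even with adaptive queries and unlimited time.

\begin{theorem}[Accuracy Lower Bound]\label{thm:eps}
Let $d$ be a sufficiently large integer and $0<\epsilon\le1/25$. There is a family of size $2^{d^2}$ for which solving Problem~\ref{prob} with $\gamma=1+\epsilon$ and probability $1/10$ requires $\Omega(d/\epsilon)$ queries. There is also such a family that requires $\Omega(d/\sqrt\epsilon)$ queries even if the output may be any matrix in $\operatorname{span}(\F)$.
\end{theorem}

The cleanest conceivable form of Theorem~\ref{thm:main} would use $\poly(n,\log\kappa)$ projections and a number of queries independent of $\kappa$, of order $\sqrt{\log|\F|}/\epsilon$. That statement is false.

\begin{theorem}[Aspect Ratio Lower Bound]\label{thm:kappa}
Let $n$ be sufficiently large and let $T$ be an integer with $n\le T\le2^{n/2}$. Consider an algorithm that accesses $\F$ only through at most $2^{n/2}$ projections. Suppose that, for some finite $\gamma$, it solves Problem~\ref{prob} with probability $1/10$ on all families in $\R^{n\times n}$ of size at most $2^{4n}$ and aspect ratio at most $\kappa=n^{7T}$. Then it needs more than $\log T/(28\log n)$ matvec queries, even if they are adaptive.
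\end{theorem}

This bound is $\Omega(\log\log\kappa/\log\log|\F|)$. For $T\approx2^{n^{0.9}}$ it is $\tilde\Omega(n^{0.9})$, and the projection budget is superpolynomial in $n\log\kappa$. With an explicit list of the family, $O(\sqrt n)$ queries would suffice.

\smallskip\noindent\textbf{Beyond Finite Families.}
Our algorithm needs no discretization. Section~\ref{sec:infinite} gives a bound for every closed family, with the following special case.

\begin{corollary}[Linear Family Approximation]\label{cor:linear}
Let $\F\subset\R^{n\times n}$ be a linear space of dimension $q$, given by a basis, and let $\epsilon,\alpha\in(0,1/3)$. With probability $99/100$, one can find $\tilde B\in\F$ with $\fn{A-\tilde B}\le(1+\epsilon)\OPT+\alpha\fn A$ using $O(\sqrt{q/\epsilon}+\log\log(1/\alpha))$ non-adaptive queries and $\poly(n)\log(1/\alpha)$ time.
\end{corollary}

The corresponding result of \cite{source} has factor $3+\epsilon$, uses $\tilde O(\sqrt{q\log(1/\alpha)}/\epsilon^2)$ queries, and takes time exponential in $q$. Its authors ask specifically for a polynomial time version.

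\subsection{Additional Related Work}
\noindent\textbf{Specific Families.}
Polynomial time algorithms are known for fixed sparsity patterns \cite{fixed,mr} and for prescribed row subspaces \cite{go}. For particular families these can use far fewer than $\sqrt q$ queries. Musco and Ramesh \cite{mr} also face dependence between iterates and sketches. They draw new sketches in every round, at the cost of a logarithmic factor.

\smallskip\noindent\textbf{Denoising.}
Calling a denoiser on an iterate that resembles signal plus white noise is the idea behind denoising-based approximate message passing \cite{mmb}. Total variation reductions between statistical models are studied in \cite{lbp}. Our two-member output is a fixed-weight version of Audibert's star estimator \cite{audibert} (see also \cite{drz}), analyzed through the offset inequality of \cite{lrs}.

\smallskip\noindent\textbf{Sketching and Reuse of Randomness.}
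Removing a low-rank part before applying a stochastic estimator is the idea of Hutch++ \cite{hutchpp}. We do so with the two-sided low-rank sketch of \cite{cw,tyuc}. Our schedule for reusing sketches is the standard conflict-free coloring of intervals \cite{elrs}, and resembles the recursion in Nisan's generator \cite{nisan}. Our lower bounds track a Gaussian posterior under adaptive queries, as in \cite{bhsw,fixed,source}.

\subsection{Notation}
We write $\ip{X,X'}=\tr(X^\T X')$, $\|\cdot\|_2$ for the spectral or Euclidean norm, and $X^+$ for the pseudoinverse. Logarithms are natural. A \emph{Gaussian matrix} has i.i.d.\ $\mathcal N(0,1)$ entries. Time is counted in exact real arithmetic, with Gaussian sampling and eigenvalue computations as polynomial time primitives. We may assume that fewer than $n$ queries are used, since otherwise we can read $A$ and project it.

We use Gaussian concentration: an $L$-Lipschitz function of a Gaussian matrix exceeds its mean by $Lt$ with probability at most $e^{-t^2/2}$. We also use the following standard bounds.

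\begin{fact}\label{fact:gauss}
Let $C$ be fixed, let $G$ be Gaussian with $k$ columns, and let $H$ be Gaussian with $4k$ rows and at most $2k$ columns. For $K\ge100$, each of the following fails with probability at most $K^{-k}/10$:
\[
\|CG\|_2\le K(\fn C+\sqrt k\|C\|_2),\qquad \fn{CG}\le K\sqrt k\fn C,\qquad \|H^+\|_2\le K/\sqrt k .
\]
Also, $\fn C\le2\fn{CG}/\sqrt k\le4\fn C$ with probability at least $1-2e^{-k/8}$.
\end{fact}

The first two bounds follow from concentration and $\E\|CG\|_2\le\fn C+\sqrt k\|C\|_2$ \cite[Proposition 10.1]{hmt}. The third follows from the bound $\Pr[\|H^+\|_2\ge t]\le\big(\frac{e\sqrt a}{(a-b+1)t}\big)^{a-b+1}$ for an $a\times b$ Gaussian matrix with $a\ge b\ge2$ (\cite{cd}; see \cite[Appendix A]{hmt}). Take $a=4k$ and $b=2k$, and note that deleting columns does not decrease the smallest singular value. The last claim follows from \cite[Lemma 1]{lm}.

\section{Simulating Gaussian Observations}\label{sec:sim}
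An \emph{$m$-sketch} is a triple $S=(\Pi,\Psi,G)$ of independent Gaussian matrices with $n$ rows and $4m$, $8m$ and $m$ columns. Its \emph{response} on $E$ is $(E\Pi,\Psi^\T E,EG)$, which costs $13m$ matvecs. Given the response on $A$, we can compute the response on $A-B$ for any known $B$ without further queries.

\subsection{Proof Overview}
We first use $\Pi$ and $\Psi$ to subtract a known low-rank matrix from $E$. After scaling, the remainder is \emph{flat}, meaning that $\fn E\le1$ and $\|E\|_2\le1/\sqrt m$.

If $W$ is independent of $G$ and $\|W\|_2\le1$, then $WG^\T+(2I-WW^\T)^{1/2}Z$ is exactly white noise. We take instead $W=EG\Omega$ for a fixed $m\times m$ matrix $\Omega$. The dependence on $G$ shifts the mean to $\tr(\Omega)E$, which is the signal we want. It also distorts the noise. Repeated integration by parts shows that the distortion of order $k$ is proportional to $\tr(\Omega^k)$. We therefore choose $\Omega$ with small norm, trace of order $m$, and $\tr(\Omega^k)=0$ for $2\le k\le m$.

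\begin{algorithm}[h]
\caption{$\Sim(S,E,R,K)$: Gaussian Simulation}\label{alg:sim}
\begin{algorithmic}[1]
\Require An $m$-sketch $S=(\Pi,\Psi,G)$, its response on $E$, a bound $R$, and $K\ge100$.
\State If $R=0$, return $0$.
\State Let $Q$ be an orthonormal basis for the range of $E\Pi$, and set $N=Q(\Psi^\T Q)^+\Psi^\T E$.
\State Set $\theta=\sqrt2\,m/K^3$ and let $\Omega$ be the matrix of Lemma~\ref{lem:omega}.
\State Set $W=(EG-NG)\,\Omega/(K^5R)$ and draw a Gaussian $Z\in\R^{n\times n}$.
\State Set $X=WG^\T+(2I-WW^\T)^{1/2}Z$ if $\|W\|_2\le1$, and $X=0$ otherwise.
\State \Return $N+(K^5R/\theta)X$.
\end{algorithmic}
\end{algorithm}

\subsection{Formal Analysis}
The first lemma is a standard low-rank approximation bound, with the tail that we need.

\begin{lemma}\label{lem:deflate}
If $\fn E\le1$, then $(E-N)/K^5$ is flat with probability at least $1-K^{-m}/2$.
\end{lemma}
\begin{proof}
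We apply Fact~\ref{fact:gauss} five times, each with failure probability at most $K^{-m}/10$. Let $V$ hold the top $\min(m,n)$ right singular vectors of $E$. Put $E_2=E-EVV^\T$, so that $\|E_2\|_2\le1/\sqrt m$. We have $\|(V^\T\Pi)^+\|_2\le K/\sqrt m$ and $\|E_2\Pi\|_2\le3K$. The matrix
\[
E\Pi(V^\T\Pi)^+V^\T=EVV^\T+E_2\Pi(V^\T\Pi)^+V^\T
\]
has its columns in the range of $Q$. Hence $D=(I-QQ^\T)E$ satisfies $\|D\|_2\le(1+3K^2)/\sqrt m\le4K^2/\sqrt m$. Clearly $\fn D\le1$.

Now condition on $\Pi$. We have $\|(\Psi^\T Q)^+\|_2\le K/\sqrt{2m}$, $\|\Psi^\T D\|_2\le12K^3$, and $\fn{\Psi^\T D}\le K\sqrt{8m}$. Since $E-N=D-Q(\Psi^\T Q)^+\Psi^\T D$, we get $\|E-N\|_2\le(4K^2+9K^4)/\sqrt m$ and $\fn{E-N}\le1+2K^2$.
\end{proof}

We build $\Omega$ from the zeros of the truncated exponential series. It is classical that these have modulus of order $m$ \cite{szego}.

\begin{lemma}\label{lem:omega}
For $\theta>0$ there is an $\Omega\in\R^{m\times m}$ with $\|\Omega\|_2\le4\theta/m$, $\tr\Omega=\theta$, and $\tr(\Omega^k)=0$ for $2\le k\le m$.
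\end{lemma}
\begin{proof}
Factor $\varphi(z)=\sum_{j=0}^m(-\theta z)^j/j!$ as $\prod_{a=1}^m(1-\lambda_az)$. For complex $y$ with $|y|\le m/4$,
\[
\Big|\sum_{j>m}\frac{y^j}{j!}\Big|\le4^{-m}e^m<e^{-m/4}\le|e^y| .
\]
So $\varphi$ has no zero with $|\theta z|\le m/4$, and $|\lambda_a|\le4\theta/m$ for all $a$. Near $z=0$,
\[
\sum_{k\ge1}\frac{z^k}{k}\sum_a\lambda_a^k=-\log\varphi(z)=\theta z+O(z^{m+1}).
\]
The non-real $\lambda_a$ come in conjugate pairs. Let $\Omega$ be the real normal block diagonal matrix with these eigenvalues, built from $1\times1$ blocks and scaled $2\times2$ rotations.
\end{proof}

Integration by parts will produce differential operators, which we represent by polynomials. Let $Y$ be an $n\times n$ matrix of indeterminates. For $p=\sum_\alpha c_\alpha Y^\alpha$, the \emph{Fischer norm} is given by $\pn p^2=\sum_\alpha\alpha!\,c_\alpha^2$. For a matrix of polynomials, $\pn\cdot^2$ is the sum over its entries. Multiplying on either side by a constant matrix $C$ increases this norm by a factor of at most $\|C\|_2$.

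\begin{lemma}\label{lem:poly}
Let $V$ be a matrix with $n$ rows whose entries are homogeneous polynomials of degree $k$.
\begin{enumerate}
\item[(a)] For a constant matrix $C$ with $n$ columns, $\pn{CY^\T V}^2\le(\fn C^2+k\|C\|_2^2)\pn V^2$.
\item[(b)] If $V$ is $n\times n$, then $\pn{\ip{Y,V}}^2\le(k+1)\pn V^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the associated inner product $(\cdot,\cdot)$, multiplication by an entry $Y_\mu$ is adjoint to the derivative $\partial_\mu$. For homogeneous $p,p'$ of degree $k$, this gives
\[
(Y_\mu p,Y_\nu p')=\delta_{\mu\nu}(p,p')+(\partial_\nu p,\partial_\mu p')
\qquad\text{and}\qquad\sum_\mu\pn{\partial_\mu p}^2=k\pn p^2 .
\]
Thus $\pn{\ip{Y,V}}^2=\pn V^2+\sum_{\mu,\nu}(\partial_\nu V_\mu,\partial_\mu V_\nu)$, and (b) follows from Cauchy--Schwarz.

It suffices to prove (a) for a single column $v$. With $\Gamma=C^\T C$,
\[
\pn{CY^\T v}^2=\tr(\Gamma)\pn v^2+\sum_{c,c'}\sum_{b,b'}\Gamma_{bb'}\,(\partial_{c'b'}v_c,\partial_{cb}v_{c'}).
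\]
Put $x_{cc'}^2=\sum_b\pn{\partial_{cb}v_{c'}}^2$. The inner sum is at most $\|\Gamma\|_2x_{c'c}x_{cc'}$, and $\sum_{c,c'}x_{c'c}x_{cc'}\le\sum_{c,c'}x_{cc'}^2=k\pn v^2$.
\end{proof}

The next lemma is the heart of the argument.

\begin{lemma}\label{lem:flat}
Let $E$ be flat, let $\theta$ and $\Omega$ be as in Algorithm~\ref{alg:sim}, and set $W=EG\Omega$. Then the matrix $X$ of Line 5 is within total variation distance $K^{-m}/2$ of $\theta E+\sqrt2Z$.
\end{lemma}
\begin{proof}
Note that $\|\Omega\|_2\le K^{-2}$. Fix a measurable $f:\R^{n\times n}\to[0,1]$. Let $h(\cdot)=\E f(\,\cdot+Z')$ for an independent Gaussian $Z'$. For a polynomial $p=\sum c_\alpha Y^\alpha$, we have $p(\partial)h(\cdot)=\E[f(\,\cdot+Z')\sum c_\alpha\mathrm{He}_\alpha(Z')]$. The Hermite polynomials $\mathrm{He}_\alpha$ are orthogonal with squared norms $\alpha!$, so
\begin{equation}\label{eq:smooth}
|p(\partial)h|\le\pn p\quad\text{everywhere.}
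\end{equation}

\paragraph{Interpolation.}
Define the cutoff $\chi(G)=\min\{1,\max\{0,3-\|EG\|_2/K\}\}$. By Fact~\ref{fact:gauss}, $\Pr[\chi<1]\le K^{-m}/10$. Almost everywhere, $\fn{\nabla\chi}\le1/(K\sqrt m)$, and $\nabla\chi$ vanishes unless $0<\chi<1$. On the support of $\chi$ we have $\|W\|_2\le1/2$ and $\fn{EG}\le3K\sqrt m$. For $s\in[0,1]$ and $G$ in this support, let
\[
X_s=sWG^\T+(1-s)\theta E+(I-s^2WW^\T)^{1/2}Z,\qquad \Phi(s)=\E[\chi(G)h(X_s)].
\]
Then $\Phi(0)$ and $\Phi(1)$ are within $K^{-m}/10$ of $\E f(\theta E+\sqrt2Z)$ and $\E f(X)$, respectively. It suffices to show that $|\Phi'(s)|\le K^{-m}/10$.

For a polynomial $p$ in $Y$, whose coefficients may depend on $s$ and $G$, write $\br p=\E_Z[(p(\partial)h)(X_s)]$. By \eqref{eq:smooth}, $|\br p|\le\pn p$. Given $G$, the matrix $X_s$ is Gaussian, with cumulant generating function
\[
\Lambda(Y)=s\ip{Y^\T W,G}+(1-s)\theta\ip{Y,E}+\tfrac12\fn Y^2-\tfrac{s^2}2\fn{Y^\T W}^2 .
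\]
Let $D$ denote the derivative in $s$ or in an entry of $G$. The usual formula for differentiating a Gaussian expectation in its mean and covariance gives $D\br p=\br{Dp+p\,D\Lambda}$. Put $\Xi=G-sY^\T W$. For any $n\times m$ matrix $U$, direct differentiation gives
\[
\partial_s\Lambda=\ip{\Xi,Y^\T W}-\theta\ip{Y,E},\qquad
\ip{\nabla_G\Lambda,U}=s\ip{Y^\T W,U}+s\ip{\Xi,Y^\T EU\Omega}.
\]
Now let the entries of $U$ be polynomials in $Y$ and $G$. The functions $\chi\br{U_{ja}}$ are locally Lipschitz in $G$, and they and their gradients grow at most polynomially. Gaussian integration by parts therefore gives
\[
\E\,\chi\br{\ip{G,U}}=\E\br{\ip{\nabla\chi,U}}+\E\,\chi\br{\operatorname{div}_GU+\ip{\nabla_G\Lambda,U}}.
\]
Substituting the formula for $\nabla_G\Lambda$,
\begin{equation}\label{eq:ibp}
\E\,\chi\br{\ip{\Xi,U}}=\E\br{\ip{\nabla\chi,U}}+\E\,\chi\br{\operatorname{div}_GU}+s\,\E\,\chi\br{\ip{\Xi,Y^\T EU\Omega}}.
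\end{equation}

\paragraph{Expansion.}
We iterate \eqref{eq:ibp}. To obtain a bound independent of $n$, we gradually remove the top singular directions of $E$. Set $P_k=I$ for $k\le m$. For $k>m$, let $P_k$ project onto the orthogonal complement of the top $\min(k,n)$ right singular vectors of $E$. Since $E$ is flat, $\fn{EP_k}\le1$ and $\|EP_k\|_2^2\le1/k$ for all $k\ge1$. Define
\[
M_1=E,\qquad M_{k+1}=EP_kY^\T M_k,\qquad V_k=M_kG\Omega^k,\qquad a_k=\E\,\chi\br{\ip{\Xi,Y^\T V_k}}.
\]
Let $U_k=P_kY^\T V_k$. Then $EU_k\Omega=V_{k+1}$ and $\operatorname{div}_GU_k=\tr(\Omega^k)\ip{Y,M_kP_k}$. Applying \eqref{eq:ibp} to $U_k$ yields $a_k=s\,a_{k+1}+b_k+c_k+r_k$, where
\[
b_k=\E\br{\ip{\nabla\chi,U_k}},\quad
c_k=\tr(\Omega^k)\,\E\,\chi\br{\ip{Y,M_kP_k}},\quad
r_k=\E\,\chi\br{\ip{\Xi,(I-P_k)Y^\T V_k}}.
\]
The formula for $\partial_s\Lambda$ says that $\Phi'(s)=a_1-c_1$. We have $c_k=0$ for $2\le k\le m$ by Lemma~\ref{lem:omega}, and $r_k=0$ for $k\le m$. The recursion terminates, because $P_k=0$ for $k>\max(m,n)$. Therefore
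\begin{equation}\label{eq:series}
|\Phi'(s)|\le\sum_{k\ge1}|b_k|+\sum_{k>m}(|c_k|+|r_k|).
\end{equation}

\paragraph{Bounding the Terms.}
The entries of $M_k$ are homogeneous of degree $k-1$. By Lemma~\ref{lem:poly}(a) and induction, $\pn{M_kC}\le2^{(k-1)/2}\fn{EC}$ for every constant matrix $C$. Put $\beta=\sqrt2/K^2$. On the support of $\chi$, we get $\pn{V_k}\le3K\sqrt m\,\beta^k$.

For a constant $n\times m$ matrix $C$, we have $\ip{C,Y^\T V_k}=\ip{Y,V_kC^\T}$. By Lemma~\ref{lem:poly}(b), this has norm at most $\sqrt k\fn C\pn{V_k}$. Taking $C=P_k\nabla\chi$ gives
\[
|b_k|\le\tfrac3{10}K^{-m}\sqrt k\,\beta^k .
\]
Now let $k>m$. Since $|\tr(\Omega^k)|\le mK^{-2k}$, Lemma~\ref{lem:poly}(b) gives $|c_k|\le m\sqrt k\,\beta^k\le k^2\beta^k$.

For $r_k$, let $\bar P=I-P_k$, which has rank at most $k$. Write
\[
\ip{\Xi,\bar PY^\T V_k}=\ip{\bar PG,Y^\T V_k}-s\ip{Y,W(\bar PY^\T V_k)^\T}.
\]
The first term has norm at most $\sqrt k\fn{\bar PG}\pn{V_k}$, and $\E\fn{\bar PG}\le\sqrt{km}$. By both parts of Lemma~\ref{lem:poly}, the second has norm at most $\sqrt{k+1}\cdot\frac12\cdot\sqrt{2k}\,\pn{V_k}\le k\pn{V_k}$. Hence $|r_k|\le6Kkm\beta^k\le6Kk^2\beta^k$.

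For $k>m$ we have $K\beta^k\le K^{-m}(\sqrt2/K)^k$. Since $K\ge100$, \eqref{eq:series} gives
\[
|\Phi'(s)|\le K^{-m}\Big(\tfrac3{10}\sum_{k\ge1}\sqrt k\,\beta^k+7\sum_{k\ge2}k^2(\sqrt2/K)^k\Big)\le K^{-m}/10.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
The case $R=0$ is trivial. Otherwise, by Lemma~\ref{lem:deflate} and scaling, $E'=(E-N)/(K^5R)$ is flat with probability at least $1-K^{-m}/2$. Condition on such a choice of $\Pi$ and $\Psi$, which are independent of $G$. By Lemma~\ref{lem:flat}, the output is within distance $K^{-m}/2$ of
\[
N+\frac{K^5R}{\theta}(\theta E'+\sqrt2Z)=E+\frac{K^8R}mZ.\qedhere
\]
\end{proof}

\section{Finite Family Matrix Approximation}\label{sec:finite}
We first record how well projection removes white noise. We then combine this with Theorem~\ref{thm:sim} to obtain a constant factor approximation, and finally refine it with one more sketch. Until the last step, $\F$ may be any nonempty closed family. We fix an optimal $B^*\in\F$.

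\subsection{Projection as Denoising}
For a Gaussian $Z$ and a family $\F'$ containing $B^*$, define
\[
\xi(\F')=\sup_{B\in\F'}\frac{\ip{Z,B-B^*}}{\fn{B-B^*}},\qquad\text{with }0/0=0 .
\]
The \emph{width} $w(\F')$ is the supremum of $\E\,\xi(\F')$ over all choices of the center $B^*\in\F'$. For finite families, $w(\F')\le\sqrt{2\log|\F'|}$. Since $\xi$ is $1$-Lipschitz in $Z$,
\begin{equation}\label{eq:xi}
\Pr\big[\xi(\F')>w(\F')+\sqrt{2\log(1/\eta)}\big]\le\eta .
\end{equation}

\begin{lemma}\label{lem:denoise}
Let $X=A+\sigma Z$ and $B=\Proj(X)$.
\begin{enumerate}
\item[(a)] $\fn{A-B}\le\OPT+2\sigma\xi(\F)$.
\item[(b)] If $\F$ is convex, then $\fn{A-B}^2\le\OPT^2+\sigma^2\xi(\F)^2$.
\item[(c)] Let $\hat B=\frac34B+\frac14\Proj(2X-B)$ and $\F'=\frac34\F+\frac14\F$. Then $\fn{A-\hat B}^2\le\OPT^2+9\sigma^2\xi(\F')^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a matrix $C$ satisfies $\fn{X-C}^2\le\fn{X-B^*}^2-\beta\fn{C-B^*}^2$, then expanding the squares gives
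\begin{equation}\label{eq:offset}
\fn{A-C}^2\le\OPT^2+2\sigma\ip{Z,C-B^*}-\beta\fn{C-B^*}^2 .
\end{equation}
For (a), take $C=B$ and $\beta=0$. Use $\fn{B-B^*}\le\fn{A-B}+\OPT$ and divide by $\fn{A-B}+\OPT$. For (b), convexity allows $\beta=1$, and we maximize the right side over the value of $\fn{B-B^*}$.

For (c), let $M=\frac12(B+\Proj(2X-B))$. This is a nearest point to $X$ in $\frac12(B+\F)$. Comparing it with $\frac12(B+B^*)$ and using the parallelogram law,
\[
\fn{X-M}^2\le\fn{X-B^*}^2-\tfrac14\fn{B-B^*}^2 .
\]
Since $\hat B=\frac12(B+M)$, the parallelogram law also gives
\[
\fn{X-\hat B}^2\le\fn{X-B^*}^2-\tfrac18\fn{B-B^*}^2-\fn{\hat B-B}^2\le\fn{X-B^*}^2-\tfrac19\fn{\hat B-B^*}^2 .
\]
The last step uses $(x+y)^2\le9(x^2/8+y^2)$. Now apply \eqref{eq:offset} with $\beta=1/9$ and maximize as before.
\end{proof}

\subsection{Constant Factor Approximation via Sketch Reuse}
\paragraph{Overview of Approach.}
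Suppose that $\fn{A-B}\le R$. Simulating a noisy copy of $A-B$, adding $B$, and projecting gives error $\OPT+O(Rw/m)$, where $w$ bounds the width. So $m=O(w)$ halves the error until it reaches $O(\OPT)$. But the new iterate depends on the sketch, and drawing a new sketch in each of $T$ rounds would cost $O(wT)$ queries.

Two observations reduce this to $O(w+\log T)$. First, after a step with a fresh sketch, the iterate is distributed as $\Proj(A+\sigma Z)$, regardless of the previous iterate. It is thus independent of all older sketches, which can be used again. Applying this recursively gives the schedule
\[
1,2,1,3,1,2,1,4,\dots,
\]
in which step $t$ uses sketch $j(t)=1+\max\{i:2^i\text{ divides }t\}$.

Second, a rarely used sketch need not make progress. It only has to erase dependence. We give sketch $j$ size about $m/j^2$, and compensate with a larger $K$ in Theorem~\ref{thm:sim}. A step with this sketch may increase the error by a factor $e^{O(j^2)}$, but only a $2^{-j}$ fraction of the steps use it.

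\begin{lemma}[Sketch Reuse]\label{lem:reuse}
Let $S_1,S_2,\dots$ be independent, and let step $t$ compute $B_t$ from $B_{t-1}$, $S_{j(t)}$, and fresh randomness. Suppose that there are distributions $\nu_t$ and sets $\mathcal G_t$ such that, for $1\le t\le\tau$:
\begin{enumerate}
\item[(i)] $\nu_{t-1}(\mathcal G_{t-1})\ge1-\eta$;
\item[(ii)] for each fixed input in $\mathcal G_{t-1}$, the output of step $t$, with $S_{j(t)}$ random, is within total variation distance $\eta$ of $\nu_t$.
\end{enumerate}
If $B_0\sim\nu_0$ is independent of the sketches, then $B_\tau$ is within total variation distance $2\eta\tau$ of $\nu_\tau$.
\end{lemma}
\begin{proof}
For $0\le a\le b\le\tau$, start from $B_a\sim\nu_a$, independent of all sketches, and run steps $a+1,\dots,b$. Let $\Delta(a,b)$ be the distance between the law of $B_b$ and $\nu_b$. We prove $\Delta(a,b)\le2\eta(b-a)$ by induction on $b-a$. The case $a=b$ is trivial.

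Let $v\in\{a+1,\dots,b\}$ maximize $j(v)$. It is unique, because between two integers with the same value of $j$ there is one with a larger value. Let $S'$ be the collection of all sketches other than $S_{j(v)}$. Then $S_{j(v)}$ is independent of the pair $(B_{v-1},S')$.

By (i), $B_{v-1}\notin\mathcal G_{v-1}$ with probability at most $\Delta(a,v-1)+\eta$. Condition on $(B_{v-1},S')$ and apply (ii). It follows that $(B_v,S')$ is within distance $\Delta(a,v-1)+2\eta$ of the product of $\nu_v$ and the law of $S'$. The remaining steps use only $S'$, so
\[
\Delta(a,b)\le\Delta(a,v-1)+2\eta+\Delta(v,b)\le2\eta(b-a).\qedhere
\]
\end{proof}

\begin{algorithm}[h]
\caption{Iterated Simulation and Projection}\label{alg:iter}
\begin{algorithmic}[1]
\Require Oracle $\Proj$, bound $w\ge w(\F)$, any starting matrix $B_0$, integer $T\ge1$, and $\delta\in(0,1/2)$.
\State Set $\eta=\delta/(14T)$, $u=w+\sqrt{2\log(1/\eta)}$, $m=\lceil8\cdot100^{54}u+\log(1/\eta)\rceil$, and $k=\lceil8\log(1/\eta)\rceil$.
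\State For $1\le j\le1+\log_2T$, set $m_j=\lceil m/j^2\rceil$ and $K_j=100^{j^2}$. Draw an $m_j$-sketch $S_j$ and query $A$.
\State Draw Gaussian $G_0,G_1\in\R^{n\times k}$ and query $AG_0$ and $AG_1$. Let $\est_i(B)=2\fn{(A-B)G_i}/\sqrt k$.
\State Set $R_0=\est_0(B_0)$.
\For{$t=1,\dots,T$, with $j=j(t)$}
\State $B_t=\Proj\big(B_{t-1}+\Sim(S_j,A-B_{t-1},R_{t-1},K_j)\big)$.\Comment{No new queries.}
\State $\sigma_t=K_j^8R_{t-1}/m_j$ and $R_t=4u\sigma_t$.
\EndFor
\State \Return the $\bar B\in\{B_1,\dots,B_T\}$ that minimizes $\est_1$, and $\bar R=\est_1(\bar B)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:const}
Algorithm~\ref{alg:iter} uses $O(w+\log(T/\delta))$ non-adaptive queries and $T$ projections. With probability at least $1-\delta/2$,
\[
\fn{A-\bar B}\le\bar R\le8\,\OPT+8\cdot2^{-T}\fn{A-B_0}.
\]
If $\F$ is finite with aspect ratio at most $\kappa$, $B_0\in\F$, and $2^T\ge8\kappa$, then on the same event $\bar R\le18\,\OPT$.
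\end{theorem}
\begin{proof}
The number of queries is $13\sum_jm_j+2k=O(m+\log T)$, as claimed. By Fact~\ref{fact:gauss}, $\fn{A-B_0}\le R_0\le4\fn{A-B_0}$ except with probability $2\eta$. Condition on such a $G_0$. All $R_t$ and $\sigma_t$ are now fixed numbers.

\paragraph{The Radius Shrinks.}
We have $R_t\le(4u/m)\,100^{9j(t)^2}R_{t-1}$. Moreover,
\[
\sum_{t=1}^Tj(t)^2=\sum_{j\ge1}(2j-1)\lfloor T/2^{j-1}\rfloor\le6T .
\]
By the choice of $m$, it follows that $R_T\le2^{-T}R_0$.

\paragraph{Some Iterate Is Accurate.}
Let $\tau$ be the first $t\in\{1,\dots,T\}$ with $R_t<2\,\OPT$, or $T$ if there is none. Let $\nu_0$ be the point mass at $B_0$, and let $\nu_t$ be the law of $\Proj(A+\sigma_tZ)$ for $t\ge1$. Put $\mathcal G_t=\{B:\fn{A-B}\le R_t\}$.

By Lemma~\ref{lem:denoise}(a) and \eqref{eq:xi}, a sample from $\nu_t$ with $t\ge1$ has error at most $\OPT+R_t/2$ with probability at least $1-\eta$. For $1\le t<\tau$ this error is at most $R_t$. Also $B_0\in\mathcal G_0$, so condition (i) of Lemma~\ref{lem:reuse} holds. Condition (ii) follows from Theorem~\ref{thm:sim}, since $K_j^{-m_j}\le100^{-m}\le\eta$. Thus, except with probability $(2T+1)\eta$,
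\begin{equation}\label{eq:tau}
\fn{A-B_\tau}\le\OPT+R_\tau/2\le2\,\OPT+2^{1-T}\fn{A-B_0}.
\end{equation}

\paragraph{Selection.}
The iterates are independent of $G_1$. Except with probability $2T\eta$, every $\est_1(B_t)$ lies between $\fn{A-B_t}$ and $4\fn{A-B_t}$. Then $\fn{A-\bar B}\le\bar R\le4\fn{A-B_\tau}$, which proves the first claim. The total failure probability is at most $(4T+3)\eta\le\delta/2$.

For the second claim, it suffices to show that $\fn{A-B_\tau}\le\frac92\OPT$. This is clear if $B_\tau=B^*$. Otherwise, the minimum distance $\rho$ in $\F$ satisfies $\rho\le\fn{B_\tau-B^*}\le2\fn{A-B_\tau}$. Since $\fn{A-B_0}\le\OPT+\kappa\rho$, \eqref{eq:tau} gives
\[
\fn{A-B_\tau}\le\tfrac94\OPT+\tfrac14\rho\le\tfrac94\OPT+\tfrac12\fn{A-B_\tau}.\qedhere
\]
\end{proof}

\subsection{Improving the Approximation Factor}
Draw one more $m'$-sketch $S$, independent of the others, and form
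\[
X=\bar B+\Sim(S,A-\bar B,\bar R,100).
\]
The size $m'$ will not depend on $\bar B$ or $\bar R$, so these queries are also non-adaptive. Take $m'\ge\log(4/\delta)$, and suppose that $\fn{A-\bar B}\le\bar R$. Then $X$ is within total variation distance $\delta/4$ of $A+\sigma Z$, where $\sigma=100^8\bar R/m'$.

Let $w'$ bound the width of the family in the relevant part of Lemma~\ref{lem:denoise}, and put $u'=w'+\sqrt{2\log(4/\delta)}$. By \eqref{eq:xi}, the estimator $\tilde B$ from that part satisfies, with probability at least $1-\delta/2$,
\begin{align}
\fn{A-\tilde B}&\le\OPT+\epsilon\bar R/20&&\text{in part (a), if }m'\ge40\cdot100^8u'/\epsilon,\label{eq:fin1}\\
\fn{A-\tilde B}^2&\le\OPT^2+\epsilon(\bar R/20)^2&&\text{in parts (b) and (c), if }m'\ge60\cdot100^8u'/\sqrt\epsilon.\label{eq:fin2}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:iter} with $B_0=\Proj(0)$, $w=\sqrt{2\log|\F|}$, and $T=\lceil\log_2(8\kappa)\rceil$. By Theorem~\ref{thm:const}, $\fn{A-\bar B}\le\bar R\le18\,\OPT$ with probability at least $1-\delta/2$. The first claim follows from \eqref{eq:fin1}. The second follows from \eqref{eq:fin2}, since $\frac34\F+\frac14\F$ has at most $|\F|^2$ members and hence width at most $2\sqrt{\log|\F|}$.

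The query count is $O(w+\log(T/\delta)+m')$. There are at most $T+3$ projections and $T+1$ calls to Algorithm~\ref{alg:sim}, each of which takes $\poly(n)$ time.
\end{proof}

\begin{corollary}\label{cor:explicit}
If $\F$ is given as an explicit list, then $O(\sqrt{\log(|\F|/\delta)}/\epsilon+\log(1/\delta))$ non-adaptive queries achieve $\gamma=1+\epsilon$ with probability $1-\delta$, whatever the aspect ratio.
\end{corollary}
\begin{proof}
We use the coarse sketching bound of \cite[Section 2.3.1]{source}. It states that, for $\Pi\in\R^{n\times2}$ with i.i.d.\ $\mathcal N(0,1/2)$ entries and fixed $C$, we have $\sqrt{\eta/2}\,\fn C\le\fn{C\Pi}\le\sqrt{2/\eta}\,\fn C$ with probability $1-\eta$. Let $B_0\in\F$ minimize $\fn{(A-B)\Pi}$. By a union bound, $\fn{A-B_0}\le(4|\F|/\delta)\OPT$ with probability $1-\delta/2$. With $T=\lceil\log_2(4|\F|/\delta)\rceil$, Theorem~\ref{thm:const} gives $\bar R\le16\,\OPT$. Conclude with \eqref{eq:fin1}, using $\delta/2$ in place of $\delta$ in both stages.
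\end{proof}

\section{Bounds for Infinite Families}\label{sec:infinite}
\begin{theorem}\label{thm:width}
Let $\F$ be nonempty and closed, let a bound $w\ge w(\F)$ be given, and let $\epsilon,\delta,\alpha\in(0,1/3)$. Using $O(\log(1/\alpha))$ projections and
\[
O\left(\frac{w+\sqrt{\log(1/\delta)}}{\epsilon}+\log\frac{\log(1/\alpha)}\delta\right)
\]
non-adaptive queries, one can find $\tilde B\in\F$ with $\fn{A-\tilde B}\le(1+\epsilon)\OPT+\alpha\fn A$ with probability $1-\delta$. The additional time is $\poly(n)\log(1/\alpha)$. If $\F$ is convex, then $1/\epsilon$ improves to $1/\sqrt\epsilon$.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:iter} with $B_0=0$ and $T=\lceil\log_2(1/\alpha)\rceil$. Then $\bar R/20\le\OPT+\alpha\fn A$. Apply \eqref{eq:fin1}, or \eqref{eq:fin2} in the convex case. In the latter case the error is at most $\sqrt{1+\epsilon}\,\OPT+\alpha\fn A$.
\end{proof}

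\begin{proof}[Proof of Corollary~\ref{cor:linear}]
A linear space is convex, and projecting onto it is a least squares problem. Here $\xi(\F)$ is the norm of a $q$-dimensional Gaussian vector, so $w(\F)\le\sqrt q$.
\end{proof}

As a nonconvex example, consider all matrices with at most $s$ nonzero coefficients in a given orthonormal basis of $\R^{n\times n}$. Projection keeps the $s$ largest coefficients. Differences are $2s$-sparse, so the width is $O(\sqrt{s\log(en^2/s)})$, and Theorem~\ref{thm:width} gives a polynomial time algorithm.

\section{Lower Bounds}
We use random instances, so it suffices to consider deterministic algorithms. Given a transcript of queries, let $P_U$ and $P_V$ project onto the spans of the vectors multiplied by $A^\T$ and by $A$, respectively. Put $\Q(X)=(I-P_U)X(I-P_V)$.

\begin{fact}\label{fact:post}
Let $A$ have independent Gaussian entries with arbitrary means and common variance $s^2$. Conditioned on the transcript of a deterministic adaptive algorithm, $A$ is Gaussian with covariance operator $s^2\Q$.
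\end{fact}

This follows by induction on the queries. Each answer reveals the projection of $A$ onto a subspace determined by earlier answers, and orthogonal components of an isotropic Gaussian are independent.

\subsection{Dependence on the Accuracy}
\begin{proof}[Proof of Theorem~\ref{thm:eps}]
Let $n=dr$ for an integer $r\ge1$, and let $A$ be Gaussian. The matrices $E_{ij}=(e_ie_j^\T)\otimes I_r/\sqrt r$, for $1\le i,j\le d$, are orthonormal. Let $\F$ consist of all sums $\sum\pm\tau E_{ij}$, and let $a=(\ip{A,E_{ij}})_{ij}\sim\mathcal N(0,I_{d^2})$. If the output has coefficient vector $b$, then
\[
\fn{A-\tilde B}^2=\fn A^2-2\ip{a,b}+\|b\|_2^2,\qquad\OPT^2=\fn A^2-2\tau\|a\|_1+\tau^2d^2 .
\]
Suppose that $m\le n/10^4$ queries are made, and let $\bar a$ be the posterior mean of $a$. We have $\sum E_{ij}E_{ij}^\T=\sum E_{ij}^\T E_{ij}=(d/r)I$. By Fact~\ref{fact:post},
\[
\E\|\bar a\|_2^2=d^2-\E\sum\fn{\Q(E_{ij})}^2\le\E\sum\big(\fn{P_UE_{ij}}^2+\fn{E_{ij}P_V}^2\big)\le\frac{md}r\le\frac{d^2}{10^4}.
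\]
So $\|\bar a\|_2\le d/10$ with probability at least $0.99$. Given the transcript, $\ip{a-\bar a,b}$ is a centered Gaussian with variance at most $\|b\|_2^2$. For large $d$, therefore, the following all hold with probability at least $0.95$:
\[
\ip{a,b}\le d\|b\|_2/5,\qquad\|a\|_1\ge0.7d^2,\qquad\fn A^2\le2n^2 .
\]

For the first claim, take $\tau=r=\lfloor1/(10\epsilon)\rfloor$. An output in $\F$ has $\|b\|_2=rd$. Hence $\fn{A-\tilde B}^2-\OPT^2\ge rd^2$, while $\OPT^2\le3r^2d^2$.

For the second claim, take $\tau=1$ and $r=\lfloor1/(5\sqrt\epsilon)\rfloor$. Whatever the norm of $b$, we have $\fn{A-\tilde B}^2\ge\fn A^2-d^2/25$. Hence $\fn{A-\tilde B}^2-\OPT^2\ge0.36d^2$, while $\OPT^2\le2r^2d^2$.

In both cases $\fn{A-\tilde B}^2>(1+3\epsilon)\OPT^2\ge(1+\epsilon)^2\OPT^2$. So more than $dr/10^4$ queries are needed.
\end{proof}

\subsection{Dependence on the Aspect Ratio}
The hard family has $T$ scales, and the oracle reveals each scale only after the previous one has been resolved. Resolving a scale means identifying a rank-one matrix. With probability $n^{-O(m)}$, this matrix is nearly invisible to $m$ existing queries, and a new query is needed.

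\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
Let $m\le\log T/(28\log n)$ be the query budget. Let $\mu$ be the law of $(x-x')(y-y')^\T$ for independent uniform $x,x',y,y'\in\{0,1\}^n$, and let $\mathcal M$ be its support. Then $|\mathcal M|\le9^n$, and every atom has mass at most $2^{1-n}$. Members of $\mathcal M$ have Frobenius norm at most $n$ and are at distance at least $1$ from each other.

\paragraph{The Instance.}
Put $\rho_t=n^{-7t}$. Draw Gaussian matrices $A,Z_1,\dots,Z_T$ and $N_1,\dots,N_T\sim\mu$, all independent. Define
\[
C_t=A+\rho_tZ_t,\qquad H_t=C_t-n^5\rho_tN_t .
\]
The \emph{sites} of level $t$ are the matrices $H_t+n^5\rho_tN$ for $N\in\mathcal M$. One of them is $C_t$. Let $\F_t$ consist of these sites shifted by $\pm n^3\rho_te_ie_j^\T$, for all $i,j$. Let $\F=\{A\}\cup\F_1\cup\dots\cup\F_T$. Then $|\F|\le1+2n^2T9^n\le2^{4n}$. Since $\OPT=0$, the algorithm must output $A$.

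Let $\mathcal E$ be the event that $\fn{Z_t}\le2n$ for all $t$. It has probability $1-o(1)$. On $\mathcal E$, every member of $\F_t$ is within $3n^6\rho_t$ of $A$. Consequently, every member of $\F_{>t}=\{A\}\cup\bigcup_{s>t}\F_s$ is within $3n\rho_t$ of $C_t$. Members of $\F_t$ are at distance at least $n^3\rho_t$ from each other and from $C_t$. So $\F$ has diameter at most $1$ and minimum distance at least $\rho_T$, and its aspect ratio is at most $n^{7T}$.

On $\mathcal E$, we also claim that
\begin{equation}\label{eq:guard}
\fn{X-C_t}\ge n^5\rho_t/2\quad\Longrightarrow\quad\Proj(X)\notin\F_{>t}.
\end{equation}
Write $\fn{X-C_t}=z\rho_t$. Some entry of $X-C_t$ has magnitude at least $z\rho_t/n$. So some shift of $C_t$ in $\F_t$ has squared distance at most $(z^2-2n^2z+n^6)\rho_t^2$ from $X$. Members of $\F_{>t}$ have squared distance at least $(z^2-6nz)\rho_t^2$, which is larger. This proves \eqref{eq:guard}. We let $\Proj$ break ties lexicographically.

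\paragraph{A Guessing Game.}
Consider a player who receives $H_t$ on entering stage $t$. The player may query $A$ and make guesses for $N_t$. A correct guess starts stage $t+1$. At stage $T+1$ the player is told $A$.

On $\mathcal E$, the player can simulate the algorithm exactly. To answer a projection call $X$ at stage $t$, check whether $X$ is at distance less than $n^5\rho_t/2$ from a site of level $t$. There is at most one such site. If there is one, guess the corresponding $N$, and if the guess is correct, repeat at the next stage. In all other cases, return the nearest member of $\F_1\cup\dots\cup\F_t$. This is the right answer by \eqref{eq:guard}. The player makes at most $m$ queries in total and at most $2^{n/2}$ guesses per stage.

If stage $T+1$ is not reached, the output is a function of the $C_t$, the $N_t$, and the query answers. Given all of these, $A$ has no atoms, by Fact~\ref{fact:post} and $m<n$. So the output equals $A$ with probability zero. It remains to show that stage $T+1$ is reached with probability $o(1)$.

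\paragraph{One Stage.}
Condition on the player's history up to entering stage $t$, just before $H_t$ is revealed. This history consists of the $C_i$ and $N_i$ for $i<t$ and the query answers so far. Given those $C_i$ and $N_i$ alone, $A$ has independent entries with variance
\[
s^2=\Big(1+\sum_{1\le i<t}\rho_i^{-2}\Big)^{-1}\ge\rho_{t-1}^2/2 .
\]
By Fact~\ref{fact:post}, given the history, $C_t$ is Gaussian with covariance $s^2\Q+\rho_t^2I$. Moreover, $N_t\sim\mu$ is independent of $C_t$.

Call $N\in\mathcal M$ \emph{hidden} if $\fn{N-\Q(N)}\le2n^{-11/2}$. This holds whenever $\|P_U(x-x')\|_2$ and $\|P_V(y-y')\|_2$ are both at most $n^{-6}$. A ball of radius $\sqrt n$ in dimension at most $m$ can be partitioned into at most $n^{7m}$ sets of diameter at most $n^{-6}$. Two i.i.d.\ points fall in the same set with probability at least $n^{-7m}$. Hence the hidden matrices have total mass
\[
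p\ge n^{-14m}\ge T^{-1/2}\ge2^{-n/4}.
\]
For hidden $N$, the squared length of the shift $n^5\rho_tN$, measured in the inverse covariance of $C_t$, is at most
\[
n^{10}\fn{N-\Q(N)}^2+n^{10}\rho_t^2\fn N^2/s^2\le4/n+2/n^2\le1 .
\]
By Pinsker's inequality, $C_t-n^5\rho_tN$ and $C_t$ are within total variation distance $1/2$.

Let $\mathcal L(H)$ be the list of guesses that the player would make at this stage before its next query, if it received $H$ and every guess were rejected. The stage is passed without a query only if $N_t\in\mathcal L(H_t)$. We have
\[
\Pr[N_t\notin\mathcal L(H_t)]\ge\sum_{N\text{ hidden}}\mu(N)\Big(\frac12-\Pr[N\in\mathcal L(C_t)]\Big)\ge\frac p2-2^{n/2}\cdot2^{1-n}\ge\frac1{4\sqrt T}.
\]

\paragraph{All Stages.}
Choose $m+1$ disjoint blocks of $\ell=\lfloor T/(m+1)\rfloor$ consecutive stages. To reach stage $T+1$, the player must pass some block without a query. The bound above holds for every history, so this has probability at most $(m+1)\exp(-\ell/(4\sqrt T))$. This is $o(1)$, since $m\le\log T$ and $T\ge n$. Conditioned on $\mathcal E$, the algorithm therefore succeeds with probability $o(1)$.
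\end{proof}

\section{Open Problems}
A factor of $\log\log|\F|$ separates the additive term in Theorem~\ref{thm:main} from the lower bound of Theorem~\ref{thm:kappa}. Closing this gap matters only when $\kappa$ is doubly exponential in $\sqrt{\log|\F|}$. Our results also assume exact projections, and it would be useful to know which approximate oracles suffice for families where projection is hard. Finally, our constants are enormous, and we have not analyzed finite precision. A practical version of Algorithm~\ref{alg:iter} will need a sharper form of Theorem~\ref{thm:sim}.

\begin{thebibliography}{99}\small
\bibitem{source} N. Amsel, P. Avi, T. Chen, F. Duman Keles, C. Hegde, C. Musco, C. Musco, and D. Persson. Query efficient structured matrix learning. \emph{COLT}, PMLR 336:158--194, 2026. Section numbers and the update refer to arXiv:2507.19290.
\bibitem{fixed} N. Amsel, T. Chen, F. Duman Keles, D. Halikias, C. Musco, and C. Musco. Fixed-sparsity matrix approximation from matrix-vector products. \emph{SIAM J. Matrix Anal. Appl.}, 2026. arXiv:2402.09379.
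\bibitem{audibert} J.-Y. Audibert. Progressive mixture rules are deviation suboptimal. \emph{NIPS}, 2007.
\bibitem{bcdh} R. Baraniuk, V. Cevher, M. Duarte, and C. Hegde. Model-based compressive sensing. \emph{IEEE Trans. Inf. Theory}, 2010.
\bibitem{blumensath} T. Blumensath. Sampling and reconstructing signals from a union of linear subspaces. \emph{IEEE Trans. Inf. Theory}, 2011.
\bibitem{bhsw} M. Braverman, E. Hazan, M. Simchowitz, and B. Woodworth. The gradient complexity of linear regression. \emph{COLT}, 2020.
\bibitem{cd} Z. Chen and J. Dongarra. Condition numbers of Gaussian random matrices. \emph{SIAM J. Matrix Anal. Appl.}, 2005.
\bibitem{cw} K. Clarkson and D. Woodruff. Numerical linear algebra in the streaming model. \emph{STOC}, 2009.
\bibitem{drz} D. Dai, P. Rigollet, and T. Zhang. Deviation optimal learning using greedy $Q$-aggregation. \emph{Ann. Statist.}, 2012.
\bibitem{elrs} G. Even, Z. Lotker, D. Ron, and S. Smorodinsky. Conflict-free colorings of simple geometric regions with applications to frequency assignment in cellular networks. \emph{SIAM J. Comput.}, 2003.
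\bibitem{go} E. Gallmeier and S. Otto. Efficient approximation of structured linear operators using randomized one-sided queries. arXiv:2610.07513, 2026.
\bibitem{hmt} N. Halko, P.-G. Martinsson, and J. Tropp. Finding structure with randomness. \emph{SIAM Review}, 2011. Numbering refers to arXiv:0909.4061.
\bibitem{lm} B. Laurent and P. Massart. Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.}, 2000.
\bibitem{lrs} T. Liang, A. Rakhlin, and K. Sridharan. Learning with square loss: localization through offset Rademacher complexity. \emph{COLT}, 2015.
\bibitem{lbp} M. Lou, G. Bresler, and A. Pananjady. Computationally efficient reductions between some statistical models. arXiv:2402.07717, 2024.
\bibitem{mmb} C. Metzler, A. Maleki, and R. Baraniuk. From denoising to compressed sensing. \emph{IEEE Trans. Inf. Theory}, 2016.
\bibitem{hutchpp} R. Meyer, C. Musco, C. Musco, and D. Woodruff. Hutch++: optimal stochastic trace estimation. \emph{SOSA}, 2021.
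\bibitem{mr} C. Musco and I. Ramesh. Nearly instance optimal sparse matrix approximation from matrix-vector products. \emph{ESA}, 2026. arXiv:2606.12179.
\bibitem{nisan} N. Nisan. Pseudorandom generators for space-bounded computation. \emph{Combinatorica}, 1992.
\bibitem{szego} G. Szeg\H{o}. \"Uber eine Eigenschaft der Exponentialreihe. \emph{Sitzungsber. Berl. Math. Ges.}, 1924.
\bibitem{tyuc} J. Tropp, A. Yurtsever, M. Udell, and V. Cevher. Practical sketching algorithms for low-rank matrix approximation. \emph{SIAM J. Matrix Anal. Appl.}, 2017.
\end{thebibliography}
\end{document}
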